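\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\ou{\overline{u}}
\def\uu{\underline{u}}
\def\oB{\overline{B}}
\def\P{\mathcal{P}}
\def\W{\mathcal{W}}
\newcommand{\me}{\mathrm{e}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Propagation in slowly varying environments for arbitrary reactions and cooperative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study reaction-diffusion-advection equations, and cooperative systems of such equations, whose coefficients vary on a large scale $L$. The limit $L\to+\infty$ is classical when the reaction is of a prescribed type, such as Fisher-KPP or bistable. We prove that it exists for an arbitrary Lipschitz reaction $f+\lambda$, in any dimension and for any drift, except for countably many values of the constant $\lambda$. The reaction may have any number of stable states, and they may appear and disappear across the medium. Exceptional values can occur. The limit is the unique solution of a first-order problem whose jumps are tested by one-dimensional traveling waves. The main estimate is a comparison principle between different scales: solutions at two scales larger than $L$ are ordered for all large times once a constant of order $L^{-1/4}$ is added to one of the reactions. It takes the place of the monotonicity in the period which is known in the Fisher-KPP case, and it gives the convergence of spreading speeds and front speeds in the large-period limit.
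\end{abstract}

\section{Introduction and main results}\label{sec1}

This paper is concerned with the behavior as $L\to+\infty$ of the system
\begin{equation}\label{eqL}
\partial_tu_i=\mathrm{div}\Big(A_i\Big(\frac tL,\frac xL\Big)\nabla u_i\Big)+q_i\Big(\frac tL,\frac xL\Big)\cdot\nabla u_i+f_i\Big(\frac tL,\frac xL,u\Big)+\lambda,\quad 1\le i\le m,
\end{equation}
where $x\in\R^N$, $u=(u_1,\dots,u_m)$ and $\lambda$ is a real parameter. The scalar case $m=1$ is included. We write $z=(t,x)$ and $Q=(0,+\infty)\times\R^N$. Inequalities (strict or not), extrema and limits of vectors of $\R^m$ are taken componentwise, and a real number stands for the vector having all its components equal to that number. We use the maximum norm in $\R^m$ and Euclidean open balls $B(z,r)$ in $\R^{1+N}$. The assumptions are the following:
\begin{itemize}
\item[(H1)] the matrices $A_i(z)$ are symmetric, uniformly positive definite, and of class $C^2(\R^{1+N})$ with bounded derivatives of order $0,1,2$; the vector fields $q_i$ are bounded and Lipschitz-continuous;
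\item[(H2)] $f:\R^{1+N}\times\R^m\to\R^m$ is bounded and Lipschitz-continuous, and $f_i$ is nondecreasing in $u_j$ for $j\ne i$;
\item[(H3)] there are $M,\lambda_0>0$ such that $f(z,-M)\ge\lambda_0$ and $f(z,M)\le-\lambda_0$ for all $z$.
\end{itemize}
We let $\lambda$ range in $I=(-\lambda_0,\lambda_0)$. The only role of (H3) is to keep the solutions in $[-M,M]^m$. A Lipschitz cooperative reaction leaving $[0,1]^m$ invariant can be extended so as to satisfy (H2)-(H3). Nothing is assumed on the zeroes of $f$, and the medium need not be periodic.

Setting $\eps=1/L$ and replacing $u(t,x)$ by $u(Lt,Lx)$, we obtain
\begin{equation}\label{eqeps}
\P_iu_i:=\eps\,\partial_tu_i-\eps^2\mathrm{div}(A_i(z)\nabla u_i)-\eps\,q_i(z)\cdot\nabla u_i=f_i(z,u)+\lambda.
\end{equation}
Given a Lipschitz-continuous $g:\R^N\to[-M,M]^m$, we denote by $u_{\eps,\lambda}$ the solution of~\eqref{eqeps} with initial datum $g$.

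The limit $\eps\to0$ is well understood for two classes of reactions. In the Fisher-KPP case it is described by a Hamilton-Jacobi variational inequality~\cite{es,fr}. In the scalar bistable case an interface forms between the two stable states, and moves with the speed of the traveling front of the equation with frozen coefficients~\cite{bbs,bss,bs,g}. With three stable states, interfaces may collide, travel together and split again. We refer to~\cite{rsk} for a formal analysis of such interactions, and to~\cite{o} for a convergence result in the mean curvature regime under a condition excluding collisions. For a fixed homogeneous or periodic medium, multistable dynamics is described by propagating terraces~\cite{dgm,fm,gr}. We are not aware of a convergence result for~\eqref{eqeps} which allows general multistable reactions, reactions whose number of stable states depends on $z$, or general cooperative systems.

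A second question is whether the propagation speeds in periodic media converge as the period $L$ goes to infinity. This is not a consequence of convergence on bounded time intervals, since speeds are defined by letting $t\to+\infty$ first. In the Fisher-KPP case without drift the minimal speed is monotone in $L$~\cite{n}, and its limit was computed in~\cite{hnr}. For bistable reactions, the existence of pulsating fronts with large periods was studied in~\cite{dhz,du}. Their speeds are not monotone in $L$ in general, but Ding, Hamel and Liang~\cite{dhl} proved that in dimension one, when the frozen speeds do not vanish, they converge to the harmonic mean of the frozen speeds. The proof uses a uniform bound on the width of the fronts, obtained by counting intersections. Recently Ding, Liang and Xu~\cite{dlx} constructed an invariant manifold of fronts, which covers advection and frozen speeds of any sign. The works~\cite{dhl,dlx} deal with a single equation in one space dimension, bistable at every point.

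We answer both questions without prescribing the type of the reaction, for all but countably many values of a parameter.

\subsection*{Existence of the limit}

The solution $u_{\eps,\lambda}$ is nondecreasing in $\lambda$. For $\lambda\in I$, define pointwise in $Q$
$$\uu_\lambda=\sup_{\mu<\lambda}\ \liminf_{\eps\to0}u_{\eps,\mu},\qquad\ou_\lambda=\inf_{\mu>\lambda}\ \limsup_{\eps\to0}u_{\eps,\mu}.$$
We call $\lambda$ \emph{regular} if $\uu_\lambda=\ou_\lambda$ almost everywhere in $Q$.

\begin{theo}\label{th1}
Let {\rm(H1)-(H3)} hold. Then $\uu_\lambda$ is lower semicontinuous, $\ou_\lambda$ is upper semicontinuous, and $\uu_\lambda\le\ou_\lambda\le\uu_\mu$ for $\lambda<\mu$. Furthermore, there is a constant $C$, depending only on $N$, $m$, the constants in {\rm(H1)-(H3)} and the Lipschitz constant of $g$, such that:
\begin{itemize}
\item[{\rm(i)}] if $\eps\in(0,1]$ and $\lambda,\mu\in I$ satisfy $\mu\ge\lambda+C\eps^{1/4}$, then
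$$u_{\eps,\lambda}\le\uu_\mu\quad\hbox{and}\quad\ou_\lambda\le u_{\eps,\mu}\quad\hbox{in }[\sqrt\eps,+\infty)\times\R^N;$$
\item[{\rm(ii)}] all but countably many $\lambda\in I$ are regular; if $\lambda$ is regular then, for almost every $z\in Q$, $u_{\eps,\lambda}(z')\to\ou_\lambda(z)$ as $(\eps,z')\to(0,z)$;
\item[{\rm(iii)}] for all $\eps\in(0,1]$,
$$\sup_{t\ge\sqrt\eps,\ x\in\R^N}\ \int_I|u_{\eps,\lambda}(t,x)-\ou_\lambda(t,x)|\,d\lambda\le C\eps^{1/4}.$$
\end{itemize}
\end{theo}

These estimates are pointwise and uniform in time. By (i), for all $\eps,\eps'\in(0,1]$ and $\lambda,\mu\in I$,
\begin{equation}\label{cross}
\mu-\lambda\ge C\big(\eps^{1/4}+\eps'^{\,1/4}\big)\quad\Longrightarrow\quad u_{\eps,\lambda}\le u_{\eps',\mu}\ \hbox{ in }[1,+\infty)\times\R^N.
\end{equation}
Hence every quantity which depends monotonically on the restriction of the solution to $\{t\ge1\}$ has a limit as $\eps\to0$, for all but countably many $\lambda$. The lower and upper spreading speeds of a superlevel set of a component are such quantities, whether the medium is periodic, random, or neither.

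Some exception is necessary: Section~\ref{sec52} gives an example in which $u_{\eps,0}(z)$ has no limit at any point $z\in Q$. It also shows that the exponent $1/4$ in (i) cannot be replaced by one larger than $1/2$. We do not know the best exponent. Let us also point out that, for a Fisher-KPP reaction and a datum vanishing outside a compact set, the value $\lambda=0$ is not regular. Theorem~\ref{th1} therefore does not contain the results of~\cite{es,fr}, where the motion is driven by exponentially small tails.

For multistable equations with simple zeroes, there is no need to perturb the equation.

\begin{theo}\label{th2}
Let {\rm(H1)-(H3)} hold with $m=1$. Assume that $f$ is of class $C^3$ with bounded derivatives, that $|f|+|\partial_uf|$ has a positive infimum on $\R^{1+N}\times[-M,M]$, and that $\sup|g|<M$. Then, for all but countably many $\kappa$ with $|\kappa|<M-\sup|g|$, the value $\lambda=0$ is regular for the initial datum $g+\kappa$.
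\end{theo}

\subsection*{The limit problem}

For $z\in\R^{1+N}$ and a unit vector $\nu=(\nu_0,\nu')\in\R\times\R^N$, set
$$\W_i[\phi]=\big(\nu'\cdot A_i(z)\nu'\big)\phi_i''+\big(q_i(z)\cdot\nu'-\nu_0\big)\phi_i'+f_i(z,\phi).$$
The equations $\W_i[\phi]+\lambda=0$ say that $\phi(\nu_0t+\nu'\cdot x)$ solves the system with coefficients frozen at $z$. If $\nu'\neq0$, this is a planar wave with speed $-\nu_0/|\nu'|$.

Let $a,b\in\R^m$ and $\eta>0$. A \emph{lower $\eta$-wave from $b$ to $a$} for $(z,\nu,\lambda)$ is a nonincreasing $\phi\in C^2((-\infty,0];\R^m)$ such that
$$|\phi(-\infty)-b|\le\eta,\quad\phi(0)\le a+\eta,\quad\W_i[\phi]+\lambda\ge-\eta\ \hbox{ wherever }\phi_i>a_i+\eta.$$
An \emph{upper $\eta$-wave from $b$ to $a$} is a nonincreasing $\psi\in C^2([0,+\infty);\R^m)$ such that
$$\psi(0)\ge b-\eta,\quad|\psi(+\infty)-a|\le\eta,\quad\W_i[\psi]+\lambda\le\eta\ \hbox{ wherever }\psi_i<b_i-\eta.$$
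An $\eta$-wave is also an $\eta'$-wave for every $\eta'\ge\eta$.

\begin{defi}\label{def}
An upper semicontinuous $U:Q\to[-M,M]^m$ is a \emph{limit sub-solution} for the parameter $\lambda$ if, for every $z\in Q$:
\begin{itemize}
\item[(a)] $f(z,U(z))+\lambda\ge0$;
\item[(b)] whenever $U\le a$ in a ball $B(z+\rho\nu,\rho)\subset Q$, with $a\in\R^m$ and $|\nu|=1$, there is for each $\eta>0$ a lower $\eta$-wave from $U(z)$ to $a$ for $(z,\nu,\lambda)$.
\end{itemize}
A lower semicontinuous $V:Q\to[-M,M]^m$ is a \emph{limit super-solution} if, for every $z\in Q$:
\begin{itemize}
\item[(a$'$)] $f(z,V(z))+\lambda\le0$;
\item[(b$'$)] whenever $V\ge b$ in a ball $B(z-\rho\nu,\rho)\subset Q$, with $b\in\R^m$ and $|\nu|=1$, there is for each $\eta>0$ an upper $\eta$-wave from $b$ to $V(z)$ for $(z,\nu,\lambda)$.
\end{itemize}
Let $y_\mu(\cdot,x)$ solve $y'=f(0,x,y)+\mu$ with $y(0)=g(x)$. We say that $U$, respectively $V$, \emph{has initial datum $g$} if, for all $x\in\R^N$ and $\mu\in I$,
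$$\limsup_{z\to(0,x)}U(z)\le\liminf_{s\to+\infty}y_\mu(s,x)\ \hbox{ if }\mu>\lambda,\quad\hbox{resp.}\quad\liminf_{z\to(0,x)}V(z)\ge\limsup_{s\to+\infty}y_\mu(s,x)\ \hbox{ if }\mu<\lambda.$$
\end{defi}

Since $\phi'\le0$, the inequality satisfied by a lower wave is preserved when the speed is decreased. Thus (b) bounds the normal velocity of a jump from above, in terms of an ordinary differential inequality and of the two states which meet there. The states are not fixed in advance, so that the merging and splitting of interfaces require no additional rule. The case $\nu'=0$ governs the instantaneous jumps which occur when a stable state disappears.

\begin{theo}\label{th3}
Let {\rm(H1)-(H3)} hold and $\lambda\in I$. There exist a limit sub-solution $U$ and a limit super-solution $V$ with initial datum $g$ such that $V\le U$. Moreover, all limit sub-solutions $U$ and super-solutions $V$ with initial datum $g$ satisfy
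$$U\le\ou_\lambda\quad\hbox{and}\quad V\ge\uu_\lambda\quad\hbox{in }Q.$$
Consequently, if $\lambda$ is regular, $\lim_{\eps\to0}u_{\eps,\lambda}$ is, up to null sets, the only function which coincides almost everywhere both with a limit sub-solution and with a limit super-solution having initial datum $g$.
\end{theo}

\subsection*{Convergence of the speeds as $L\to+\infty$}

Let now $m=1$ and $\lambda=0$. Assume that the coefficients are $\Z^N$-periodic in $x$, that (H1) holds, and that $f$ is Lipschitz-continuous in $\R^{1+N}\times[0,1]$ with
\begin{equation}\label{stable}
f(z,0)=f(z,1)=0,\qquad\partial_uf\le-\gamma_0\ \hbox{ a.e. for }u\in[0,\delta_0]\cup[1-\delta_0,1],
\end{equation}
for some $\gamma_0>0$ and $\delta_0\in(0,1/2)$. This is the stability condition of~\cite{dhl}, but $f$ is now arbitrary for $u\in(\delta_0,1-\delta_0)$. To keep the steady states $0$ and $1$, we use the family
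$$f^\theta(z,u)=f(z,u)+\theta\,u(1-u),\qquad\theta\in J:=(-\gamma_0/2,\gamma_0/2).$$
For $f=u(1-u)(u-b(x))$, this amounts to shifting the threshold $b$. Fix a unit vector $e\in\R^N$ and $L\ge1$. Let $u$ solve~\eqref{eqL} with reaction $f^\theta$ and initial datum $\mathbf{1}_{\{x\cdot e\le0\}}$, and define the spreading speeds
$$c_L^+(\theta)=\inf\Big\{c:\lim_{t\to+\infty}\sup_{x\cdot e\ge ct}u(t,x)=0\Big\},\qquad c_L^-(\theta)=\sup\Big\{c:\lim_{t\to+\infty}\inf_{x\cdot e\le ct}u(t,x)=1\Big\}.$$
By a \emph{front with speed $c$} we mean an entire solution, with values in $[0,1]$, which tends uniformly to $1$ as $x\cdot e-ct\to-\infty$ and to $0$ as $x\cdot e-ct\to+\infty$. Pulsating fronts, stationary or not, are examples.

\begin{theo}\label{th4}
Under these assumptions, there are nondecreasing functions $c^\pm_\infty:J\to\R$ and a constant $C$ independent of $e$ such that
\begin{equation}\label{speeds}
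c_\infty^\pm\big(\theta-CL^{-1/4}\big)\le c_L^\pm(\theta)\le c_\infty^\pm\big(\theta+CL^{-1/4}\big)
\end{equation}
whenever $\theta\pm CL^{-1/4}\in J$. The speed of any front of~\eqref{eqL} with reaction $f^\theta$ satisfies the same bounds as $c_L^+(\theta)$. In particular, for all but countably many $\theta\in J$, the speeds $c_L^\pm(\theta)$ converge as $L\to+\infty$, and so do the front speeds along any sequence of periods for which fronts exist.
\end{theo}

We do not claim that fronts exist. In this generality they need not, since stable intermediate states may split the transition into several layers.

When the frozen fronts are known, the limit can be computed from Definition~\ref{def}. As an illustration, we extend the formula of~\cite{dhl} to systems with drifts and non-constant steady states. Let $N=1$ and $m\ge1$, with coefficients independent of $t$ and $1$-periodic in $x$, and assume:
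\begin{itemize}
\item[(B)] for $\lambda$ near $0$, the system frozen at $x$ has a nonincreasing traveling front with speed $c_\lambda(x)>0$, connecting a zero $p^+_\lambda(x)$ of $f(x,\cdot)+\lambda$ at $-\infty$ to a zero $p^-_\lambda(x)<p^+_\lambda(x)$ at $+\infty$. The functions $c_\lambda$ and $p_\lambda^\pm$ are $1$-periodic in $x$ and continuous in $(\lambda,x)$. The $p_\lambda^\pm$ range in $[-M,M]^m$, are Lipschitz-continuous in $x$ and are strictly increasing in $\lambda$.
\end{itemize}
See~\cite{fm,vvv} for the existence of such fronts for bistable equations and systems.

\begin{cor}\label{cor}
Let {\rm(H1)-(H3)} and {\rm(B)} hold. Suppose that, along a sequence $L\to+\infty$, \eqref{eqL} with $\lambda=0$ has $L$-periodic steady states $P_L^\pm$ with $P_L^\pm(L\,\cdot)\to p_0^\pm$ uniformly, and an entire solution $U_L$ such that $P_L^-\le U_L\le P_L^+$ and $U_L-P_L^\pm\to0$ uniformly as $x-c_Lt\to\mp\infty$. Then $c_L\to\big(\int_0^1c_0(x)^{-1}dx\big)^{-1}$.
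\end{cor}

\subsection*{Method and outline of the paper}

The known proofs in the bistable case build barriers from the frozen fronts, and thus need their existence and stability. Here the waves are extracted from the solution itself. The maximum of a solution over a space-time ball is a monotone bounded function of the radius, so it is almost constant on some interval of length $\eps$. If the solution is small on the ball except near one boundary point, the part of this function which precedes the plateau is a lower wave. At a first contact between a solution and a limit super-solution one obtains a lower and an upper wave with the same speed, and sliding one along the other gives a contradiction.

Several classical ideas enter this argument: half-relaxed limits~\cite{bp}, comparison after taking suprema over balls~\cite{c}, testing discontinuous evolutions with smooth sets~\cite{bs,gi}, the selection of jumps by viscous profiles~\cite{ge}, and the sliding method~\cite{bn}. The exceptional values are the counterpart of fattening in the level set approach~\cite{bss}.

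Section~\ref{sec2} contains the two lemmas on waves. Theorems~\ref{th1} and~\ref{th3} are proved in Section~\ref{sec3}, and Theorem~\ref{th4} and Corollary~\ref{cor} in Section~\ref{sec4}. Section~\ref{sec5} contains the proof of Theorem~\ref{th2} and the two examples.

\section{Lower and upper waves}\label{sec2}

\subsection{Preliminaries}

From now on $\eps\le1$, the parameters $\lambda,\mu$ belong to $I$, and $C$ denotes constants depending only on the data listed in Theorem~\ref{th1}. We write $D$ for the gradient in $z=(t,x)$ and $\nabla$ for the gradient in $x$. If $\Lambda$ is a Lipschitz constant of $f$, then (H2) gives, for $\sigma\ge0$,
\begin{equation}\label{qm}
u\le v+\sigma\ \hbox{ and }\ u_i\ge v_i-\sigma\quad\Longrightarrow\quad f_i(z,u)\le f_i(z,v)+\Lambda\sigma.
\end{equation}
The comparison principle holds for~\eqref{eqeps}, and $|u_{\eps,\lambda}|\le M$. Moreover, $u=u_{\eps,\lambda}$ satisfies
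\begin{equation}\label{reg}
\eps|Du|+\eps^2|D\nabla u|\le C\quad\hbox{for }t\ge\eps.
\end{equation}
Indeed, in the variables of~\eqref{eqL}, the interior $L^p$ and Schauder estimates~\cite{l} bound $\partial_tu$, $\nabla u$ and $\nabla^2u$. The difference quotients of $u_i$ in time are then bounded and solve linear equations with bounded right-hand sides, so the $L^p$ estimates bound their spatial gradients.

Changing $(u,g,\lambda)$ into $(-u,-g,-\lambda)$ and $f$ into $-f(z,-u)$ preserves (H1)-(H3). It exchanges limit sub- and super-solutions, with $\nu$ changed into $-\nu$ and $\phi(\xi)=-\psi(-\xi)$. We refer to this as the \emph{symmetry}.

We will localize with the function $G(s)=\log(1+\me^s)$. It satisfies $s\le G(s)\le\me^s$, $0<G''<G'<1$ and $\min(G,1)\le2G'$. For $T\in\R$ and a smooth $\omega$ with $|\nabla\omega|\le1$ and $\eps|\nabla^2\omega|\le1$, set
\begin{equation}\label{Theta}
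\Theta(t,x)=G\Big(\frac{Kt+\omega(x)-T}{\eps}\Big).
\end{equation}
Then $\P_i\Theta\ge(K-C)G'$, while $|f(z,v\pm\Theta)-f(z,v)|\le C\min(\Theta,1)\le CG'$. We fix $K\ge1$ so large that \emph{adding $\Theta$ to a super-solution of~\eqref{eqeps} gives a super-solution, and subtracting it from a sub-solution gives a sub-solution}. With $\omega(x)=(\eps^2+|x|^2)^{1/2}$, we set
$$u^T_{\eps,\lambda}=u_{\eps,\lambda}-\Theta.$$
This sub-solution satisfies~\eqref{reg} uniformly in $T$, is increasing in $T$, and tends to $-\infty$ as $|z|\to+\infty$ in $Q$. The term $\Theta$ tends to $0$ as $T\to+\infty$. It also tends to $0$ as $\eps\to0$ in $\{Kt+|x|<T\}$.

\subsection{Sliding}

\begin{lem}\label{slide}
Assume that there are a lower $\sigma$-wave from $b$ to $a$ for $(z,\nu,\lambda)$ and an upper $\sigma$-wave from $b$ to $a$ for $(z,\nu,\mu)$, with $\mu-\lambda>(2+3\Lambda)\sigma$. Then $b\le a+5\sigma$.
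\end{lem}

\begin{proof}
Call the waves $\phi$ and $\psi$. By monotonicity, $\phi\le b+\sigma$ and $\psi\ge a-\sigma$. For $s\ge0$ and $\xi\in[0,s]$, let $h^s(\xi)=\phi(\xi-s)-\psi(\xi)$. Then $h^s(0)\le2\sigma$ and $h^s(s)\le2\sigma$. The number $\max_{i,\xi}h^s_i(\xi)$ is continuous in $s$ and is at most $2\sigma$ for $s=0$.

Suppose that it equals $3\sigma$ for some $s$. The maximum is attained by some $i$ and some $\xi\in(0,s)$. There, $\phi_i=\psi_i+3\sigma\ge a_i+2\sigma$ and $\psi_i\le b_i-2\sigma$, so both differential inequalities apply. We also have $\phi_i'=\psi_i'$, $\phi_i''\le\psi_i''$ and $\phi\le\psi+3\sigma$. By~\eqref{qm},
$$-\sigma-\lambda\le\W_i[\phi]\le\W_i[\psi]+3\Lambda\sigma\le\sigma-\mu+3\Lambda\sigma,$$
a contradiction. Hence $h^s(s/2)<3\sigma$ for all $s$, and we let $s\to+\infty$.
\end{proof}

\subsection{Extracting a wave from a sub-solution}

\begin{lem}\label{extract}
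Let $0<\rho\le\eta\le1/4$ and $0<\eps\le\eta\rho$. Let $w\le M$ be a classical sub-solution of~\eqref{eqeps} in a ball $B(o,4\rho)\subset\R^{1+N}$, satisfying there the bounds~\eqref{reg} and $\max_{\oB(o,\rho)}w\ge-3M$. Then there is $s_*\in[\rho,\rho+\eps/\eta]$ such that the vector $b=\max_{\oB(o,s_*)}w$ has the following properties:
\begin{itemize}
\item[{\rm(i)}] $f(o,b)+\lambda\ge-C\eta$;
\item[{\rm(ii)}] if $z_1\in\oB(o,\eta)$, $|\nu|=1$, $a\in\R^m$ and
\begin{equation}\label{cap}
w\le a\ \hbox{ in }\oB(o,s_*)\setminus B(o-\rho\nu,\eta\rho),
\end{equation}
then there is a lower $C\eta$-wave from $b$ to $a$ for $(z_1,\nu,\lambda)$.
\end{itemize}
\end{lem}

\begin{proof}
{\it Step 1: freezing and smoothing.} By~\eqref{reg}, for every $z_1\in\oB(o,\eta)$ we have
\begin{equation}\label{frozen}
\eps\partial_tw_i\le\eps^2\mathrm{tr}\big(A_i(z_1)\nabla^2w_i\big)+\eps q_i(z_1)\cdot\nabla w_i+f_i(z_1,w)+\lambda+C\eta
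\end{equation}
in $B(o,4\rho)$. Mollify $w$ in $(t,x)$ at scale $\eps\eta$. This changes $w$ and $b$ by at most $C\eta$, preserves~\eqref{reg} and~\eqref{frozen} in $B(o,3\rho)$ with larger constants, and preserves~\eqref{cap} with $a+C\eta$ in place of $a$. It is therefore enough to prove the lemma for the mollified function. We still call it $w$. It satisfies in addition
\begin{equation}\label{reg2}
\eps^2|D^2w|\le C/\eta.
\end{equation}

{\it Step 2: a plateau.} For $0\le s\le2\rho$, let
$$\Phi_i(s)=\max_{\oB(o,s)}w_i=\max_{|k|\le1}w_i(o+sk).$$
This function is nondecreasing, Lipschitz-continuous with constant $C/\eps$, and semiconvex. The sum $\sum_i\Phi_i$ increases by at most $C$ on $[\rho,\rho+\eps/\eta]$, an interval containing $\lfloor1/\eta\rfloor$ consecutive intervals of length $\eps$. On one of them, say $[s_0,s_0+\eps]$, it increases by at most $C_0\eta$, where $C_0$ depends only on the data. We choose $s_*\in(s_0,s_0+\eps)$ such that $\Phi$ is differentiable at $s_*$ and $\eps|\Phi'(s_*)|\le C_0\eta$. Then $b=\Phi(s_*)$.

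For each $i$, maximize
$$w_i(z)-2C_0\eta\,\eps^{-3}(|z-o|-s_0)_+^3$$
over $\oB(o,s_0+\eps)$. The maximum is at least $\Phi_i(s_0)$, and the values on the boundary are smaller. At a maximum point we thus have $\eps|Dw_i|\le C\eta$, $\eps^2D^2w_i\le C\eta\,\mathrm{Id}$, $w_i\ge b_i-C_0\eta$ and $w\le b+C_0\eta$. By~\eqref{frozen} and~\eqref{qm},
\begin{equation}\label{plateau}
f(z_1,b)+\lambda\ge-C\eta\quad\hbox{for all }z_1\in\oB(o,\eta).
\end{equation}
This proves (i).

{\it Step 3: the differential inequality.} Assume~\eqref{cap}. Then $\Phi(s)\le a$ for $s\le\rho/2$. Let $s<s_*$ be such that $\Phi_i(s)>a_i$ and $\Phi_i$ has a second-order Taylor expansion at $s$. Recall that a semiconvex function has such an expansion almost everywhere. Let $\hat z\in\oB(o,s)$ satisfy $w_i(\hat z)=\Phi_i(s)$. By~\eqref{cap}, $|\hat z-(o-\rho\nu)|<\eta\rho$, so the unit vector $\hat\nu=(o-\hat z)/|o-\hat z|$ satisfies $|\hat\nu-\nu|\le2\eta$. We claim that
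\begin{equation}\label{jet}
Dw_i(\hat z)=-\Phi_i'(s)\,\hat\nu,\qquad D^2w_i(\hat z)\le\Phi_i''(s)\,\hat\nu\otimes\hat\nu+\frac{\Phi_i'(s)}{s}\,\mathrm{Id}.
\end{equation}
If $|\hat z-o|=s$, this holds because $w_i(z)\le\Phi_i(|z-o|)$, with equality at $\hat z$. If $|\hat z-o|<s$, then $\hat z$ is a local maximum point and $\Phi_i$ is constant on $[|\hat z-o|,s]$. Hence $\Phi_i'(s)=\Phi_i''(s)=0$, and~\eqref{jet} holds again.

Let $k=(0,k')$ be a spatial unit vector, and put $\hat k=k+((\nu-\hat\nu)\cdot k)\,\hat\nu$. Then $\hat k\cdot\hat\nu=k'\cdot\nu'$ and $|\hat k-k|\le2\eta$. By~\eqref{reg} and~\eqref{reg2},
$$\eps^2\big|D^2w_i(\hat k,\hat k)-D^2w_i(k,k)\big|\le4\eta\,\eps^2|D\nabla w_i|+4\eta^2\eps^2|D^2w_i|\le C\eta.$$
Since $\eps^2\Phi_i'(s)/s\le C\eps/\rho\le C\eta$, we deduce from~\eqref{jet} that
$$\eps^2\nabla^2w_i(\hat z)\le\eps^2\Phi_i''(s)\,\nu'\otimes\nu'+C\eta\,\mathrm{Id},\qquad|\eps Dw_i(\hat z)+\eps\Phi_i'(s)\nu|\le C\eta.$$
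Moreover $f_i(z_1,w(\hat z))\le f_i(z_1,\Phi(s))$ by (H2). Set $\xi_*=(\rho/2-s_*)/\eps$ and $\varphi(\xi)=\Phi(\rho/2-\eps\xi)$ for $\xi_*\le\xi\le1$. With $\W$ taken at $(z_1,\nu)$, inequality~\eqref{frozen} at $\hat z$ gives
\begin{equation}\label{ae}
\W_i[\varphi]+\lambda\ge-C\eta\quad\hbox{a.e. in }\{\varphi_i>a_i\}.
\end{equation}

{\it Step 4: conclusion.} For $\xi\le\xi_*$, set $\varphi(\xi)=b+\varphi'(\xi_*)(\me^{\xi-\xi_*}-1)$. There, $\varphi-b$, $\varphi'$ and $\varphi''$ are bounded by $C\eta$, so~\eqref{ae} still holds by~\eqref{plateau}. The function $\varphi$ is now nonincreasing, $C$-Lipschitz and semiconvex on $(-\infty,1]$, with $\varphi(0)\le a$ and $|\varphi(-\infty)-b|\le C\eta$. The singular part of the measure $\varphi_i''$ is nonnegative, hence~\eqref{ae} holds in the sense of distributions in the open set $\{\varphi_i>a_i\}$.

Let $\phi$ be the mollification of $\varphi$ at scale $\eta$. It differs from $\varphi$ by at most $C\eta$. If $\phi_i(\xi)>a_i+C\eta$ with $C$ large enough, then $\varphi_i>a_i$ on $[\xi-\eta,\xi+\eta]$. Mollifying~\eqref{ae}, we get $\W_i[\phi](\xi)+\lambda\ge-C\eta$. Thus $\phi$ is the required wave.
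\end{proof}

\section{Comparison across scales: proofs of Theorems~\ref{th1} and~\ref{th3}}\label{sec3}

\subsection{Limits along a subsequence}

Fix $\lambda\in I$. By the compactness theorem for $\Gamma$-convergence~\cite[Theorem~8.5]{dm}, there is a sequence $\eps_n\to0$ along which all components of $u^n=u_{\eps_n,\lambda}$ and of $-u^n$ $\Gamma$-converge in $Q$. This means that there are a lower semicontinuous $V_\lambda$ and an upper semicontinuous $U_\lambda$ such that
\begin{equation}\label{gamma}
V_\lambda(z)\le\liminf_{n\to+\infty}u^n(z_n)\le\limsup_{n\to+\infty}u^n(z_n)\le U_\lambda(z)\quad\hbox{whenever }z_n\to z\in Q,
\end{equation}
and that each component of $U_\lambda(z)$ or $V_\lambda(z)$ is the limit of the same component of $u^n(z_n)$ for some sequence $z_n\to z$. We fix such a pair for each $\lambda$.

\begin{pro}\label{stab}
$U_\lambda$ is a limit sub-solution and $V_\lambda$ is a limit super-solution for the parameter~$\lambda$.
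\end{pro}

\begin{proof}
By symmetry we only consider $U=U_\lambda$. Let $U\le a$ in $B(z+\rho_0\nu,\rho_0)\subset Q$. Every $z$ admits such a ball, with $a=M$. Fix $\eta\in(0,1/4]$. Choose $\rho<\min(\rho_0,\eta)$ so small that, with $o=z+\rho\nu$, we have $\oB(o,5\rho)\subset Q$ and $U\le U(z)+\eta$ in $\oB(o,\rho)$. Take $z_n^i\to z$ with $u_i^n(z_n^i)\to U_i(z)$, and radii $\rho_n\to\rho$ such that $z_n^i\in\oB(o,\rho_n)$ for all $i$.

For large $n$, Lemma~\ref{extract} applies to $u^n$ and $\rho_n$. It provides radii $s_n\to\rho$ and vectors $b_n$. By~\eqref{gamma} and the choice of $z^i_n$, we have $|b_n-U(z)|\le2\eta$ for large $n$. Hence $f(z,U(z))+\lambda\ge-C\eta$. Next, $\oB(o,\rho)\setminus\{z\}\subset B(z+\rho_0\nu,\rho_0)$. So~\eqref{gamma} gives $u^n\le a+\eta$ in $\oB(o,s_n)\setminus B(z,\eta\rho/2)$ for large $n$, and~\eqref{cap} holds with $\rho_n$ and $a+\eta$. Taking $z_1=z$, we obtain a lower $C\eta$-wave from $U(z)$ to $a$. Since $\eta$ is arbitrary, (a) and (b) follow.
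\end{proof}

\subsection{The initial layer}

\begin{lem}\label{layer}
There are $\eta_0,C>0$ with the following property. Let $\eta\le\eta_0$, $\eps\le\eta^2$, $S\ge\eta^{-2}$ and $x_0\in\R^N$. Then, for $\eps S\le t\le5\eta$ and $|x-x_0|\le2\eta$,
$$u_{\eps,\lambda}(t,x)\le y_\mu(S,x_0)-\eta\ \hbox{ if }\lambda\le\mu-C\eta,\qquad u_{\eps,\lambda}(t,x)\ge y_\mu(S,x_0)+\eta\ \hbox{ if }\lambda\ge\mu+C\eta.$$
\end{lem}

\begin{proof}
We prove the first inequality. Write $y=y_\mu(\cdot,x_0)$ and $F=f(0,x_0,\cdot)+\mu$. The trajectory $y$ need not converge, so we first replace it by an approximate super-solution which is eventually constant.

The vector $a(h)=\min_{|s-S|\le h}y(s)$ is bounded and nonincreasing in $h$. There is therefore an integer $h\in[0,1/\eta-1]$ with $|a(h+1)-a(h)|\le C_0\eta$, where $C_0=4mM$. Put $a=a(h)$. The function $y_i(s)+2C_0\eta(|s-S|-h)_+^2$ attains its minimum over $\{|s-S|\le h+1\}$ at an interior point. At that point $|F_i(y)|=|y_i'|\le C\eta$, $y_i\le a_i$ and $y\ge a-C_0\eta$. By~\eqref{qm}, $F(a)\le C\eta$. Define
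$$Y(s)=\min_{|\tau|\le h/S}y((1+\tau)s)\ \hbox{ for }0\le s\le S,\qquad Y(s)=a\ \hbox{ for }s\ge S.$$
This function is Lipschitz-continuous, $Y(0)=g(x_0)$, and $a\le y(S)$. Let $s<S$ be a point of differentiability, and let $\tau$ realize the minimum for the component $i$. Since $|\tau|\le\eta$, (H2) gives $Y_i'(s)=(1+\tau)F_i(y((1+\tau)s))\ge F_i(Y(s))-C\eta$. Thus $Y'\ge F(Y)-C\eta$ a.e. in $(0,+\infty)$.

Take $\Theta$ as in~\eqref{Theta} with $\omega=(\eps^2+|x-x_0|^2)^{1/2}$ and $T=(5K+4)\eta$. In the cylinder $\{0\le t\le5\eta,\ |x-x_0|\le T+\eta\}$, consider
$$v(t,x)=Y(t/\eps)-2\eta+C_1\eta\,\me^{-t/\eps}+\Theta(t,x).$$
We fix $C_1$, in terms of $K$ and the Lipschitz constant of $g$, so that $v(0,\cdot)\ge g$. On the lateral boundary $\Theta\ge\eta/\eps\ge1/\eta$, so $v\ge M$ there if $\eta_0$ is small. In the cylinder, $|f(z,\cdot)-f(0,x_0,\cdot)|\le C\eta$. Hence $v-\Theta$, and then $v$, is a super-solution of~\eqref{eqeps} if $\lambda\le\mu-C\eta$ with $C$ large. It follows that $u_{\eps,\lambda}\le v$ in the cylinder. For $\eps S\le t\le5\eta$ and $|x-x_0|\le2\eta$, we have $Y(t/\eps)=a$ and $C_1\eta\,\me^{-t/\eps}+\Theta\le C_1\eta\,\me^{-S}+\me^{-1/\eta}\le\eta$. The lemma follows.
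\end{proof}

Letting $\eps\to0$ along the sequence which defines $U_\lambda$ and $V_\lambda$, we see that, for all $S\ge\eta^{-2}$, $0<t<5\eta$ and $|x-x_0|<2\eta$,
\begin{equation}\label{layer0}
U_\lambda(t,x)\le y_\mu(S,x_0)-\eta\ \hbox{ if }\lambda\le\mu-C\eta,\qquad V_\lambda(t,x)\ge y_\mu(S,x_0)+\eta\ \hbox{ if }\lambda\ge\mu+C\eta.
\end{equation}
In particular, $U_\lambda$ and $V_\lambda$ have initial datum $g$.

\subsection{Comparison with a limit super-solution}

\begin{pro}\label{main}
There is $C_*>0$, depending only on the data, with the following property. Let
$$0<r\le\eta\le1/4,\qquad\eps\le10^{-4}r\eta^3,\qquad\mu\ge\lambda+C_*\eta,\qquad T\in\R,$$
and let $V$ be a limit super-solution for the parameter $\mu$. If
\begin{equation}\label{sep}
u^T_{\eps,\lambda}(z)<V(z')\quad\hbox{whenever }|z'-z|\le r
\end{equation}
holds for all $z=(t,x)$ with $2r\le t\le3r$, then it holds for all $z$ with $t\ge2r$.
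\end{pro}

\begin{proof}
{\it Step 1: a first contact.} For $T'\le T$, consider the supremum of $(u^{T'}_{\eps,\lambda})_i(z)-V_i(z')$ over all $i$ and all pairs with $t\ge2r$ and $|z'-z|\le r$. It is attained, since $V$ is lower semicontinuous and $u^{T'}_{\eps,\lambda}\to-\infty$ at infinity. It is continuous in $T'$ and negative for $T'$ very negative. If the conclusion fails, it vanishes for some $T_0\le T$. Writing $w=u^{T_0}_{\eps,\lambda}$, we then have
\begin{equation}\label{contact}
w(z)\le V(z')\ \hbox{ if }t\ge2r\hbox{ and }|z'-z|\le r,\qquad w_j(z_0)=V_j(z_0'),
\end{equation}
for some $j$ and some pair with $|z_0'-z_0|\le r$. By assumption, the time coordinate of $z_0$ exceeds $3r$. Since $w_j(z_0)\ge-M$, the term $\Theta(z_0)$ is at most $2M$, and $w(z_0)\ge-3M$.

Write $z_0'-z_0=d\nu$ with $0\le d\le r$ and $|\nu|=1$, and set
$$\rho=r/5,\qquad\ell=\eps/\eta,\qquad o=z_0+\rho\nu,\qquad o'=z_0'-\rho\nu.$$
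Then $|o'-o|\le3\rho$, $\ell\le\rho$ and $15\sqrt{\rho\ell}<\eta\rho$. The ball $B(o,4\rho)$ lies in $\{t\ge2r\}$.

{\it Step 2: localization.} We claim that if $z\in\oB(o,\rho+\ell)$, $z'\in\oB(o',\rho)$ and $w_i(z)>V_i(z')$ for some $i$, then
\begin{equation}\label{loc}
|z-z_0|\le5\sqrt{\rho\ell}\quad\hbox{and}\quad|z'-z_0'|\le5\sqrt{\rho\ell}.
\end{equation}
Put $k=o-z$, $k'=z'-o'$ and $\kappa=d-2\rho\in[-2\rho,3\rho]$, so that $z'-z=k+k'+\kappa\nu$. By~\eqref{contact}, $|z'-z|>5\rho$. The triangle inequality then gives $\kappa>2\rho$, and shows that $|k|$ and $|k'|$ are within $\ell$ of $\rho$. Expanding the square,
$$25\rho^2<|k+k'+\kappa\nu|^2\le(5\rho+\ell)^2-2\kappa(|k|-k\cdot\nu)-2\kappa(|k'|-k'\cdot\nu).$$
Hence $|k|-k\cdot\nu\le3\ell$, and $\big|k-|k|\nu\big|^2=2|k|(|k|-k\cdot\nu)\le12\rho\ell$. Thus $|z-z_0|=|k-\rho\nu|\le\sqrt{12\rho\ell}+\ell\le5\sqrt{\rho\ell}$. The same computation applies to $k'$.

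{\it Step 3: a gap property.} Let $s_*\in[\rho,\rho+\ell]$ and $b$ be given by Lemma~\ref{extract} for $w$ and $o$. Note that $b\ge w(z_0)$. Let $C_2\ge1$ be a constant depending only on the data, to be specified in Step~4. If $C_*$ is large enough in terms of $C_2$, then
\begin{equation}\label{gap}
z'\in\oB(o',\rho)\ \hbox{ and }\ b\le V(z')+C_2\eta\quad\Longrightarrow\quad b<V(z').
\end{equation}
Indeed, if $b_i\ge V_i(z')$ for some $i$, then Lemma~\ref{extract}~(i), \eqref{qm} and (a$'$) give
$$-\lambda-C\eta\le f_i(z',b)\le f_i(z',V(z'))+\Lambda C_2\eta\le-\mu+\Lambda C_2\eta,$$
which is impossible.

{\it Step 4: two waves.} The set
$$E=\big\{z'\in\oB(o',\rho):\ V_i(z')\le b_i-\eta\hbox{ for some }i\big\}$$
is compact. It contains $z_0'$, for otherwise~\eqref{gap} would give $V_j(z_0')>b_j\ge w_j(z_0)$. Let $z_1$ be a point of $E$ closest to $o'$, and let $a=V(z_1)$. For some $i$, the number $a_i$ is smaller than $b_i$, which is a value of $w_i$ in $\oB(o,s_*)$. By~\eqref{loc}, $|z_1-z_0'|\le5\sqrt{\rho\ell}$. Therefore $z_1\ne o'$, and $\nu_1=(z_1-o')/|z_1-o'|$ satisfies $|\nu_1-\nu|\le10\sqrt{\ell/\rho}$.

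By the choice of $z_1$, we have $V\ge b-\eta$ in $B(o',|z_1-o'|)$. Condition (b$'$) thus gives an upper $2\eta$-wave from $b$ to $a$ for $(z_1,\nu_1,\mu)$.

On the other hand, let $z\in\oB(o,s_*)$ satisfy $w_i(z)>a_i$ for some $i$. By~\eqref{loc},
$$|z-(o-\rho\nu_1)|\le|z-z_0|+\rho|\nu_1-\nu|\le15\sqrt{\rho\ell}<\eta\rho.$$
So~\eqref{cap} holds with $\nu_1$. Since $|z_1-o|\le4\rho\le\eta$, Lemma~\ref{extract} gives a lower $C\eta$-wave from $b$ to $a$ for $(z_1,\nu_1,\lambda)$.

If $C_*$ is large, Lemma~\ref{slide} yields $b\le a+C_2\eta$, where $C_2$ depends only on the constant of Lemma~\ref{extract}. By~\eqref{gap}, $b<V(z_1)$. This contradicts $z_1\in E$.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}

Let $\eta=r=10\,\eps^{1/4}$ and $S=\eta^{-2}$, so that $\eps=10^{-4}r\eta^3$ and $\eps S\le\min(\sqrt\eps,2\eta)$. Let $\mu\ge\lambda+C\eta$ with $C$ large. Since $I$ is bounded, this forces $\eta\le\min(\eta_0,1/4)$. Apply Lemma~\ref{layer} and~\eqref{layer0} with the intermediate parameter $\mu'=(\lambda+\mu)/2$. For $z=(t,x)$ with $\eps S\le t\le3\eta$, and $z'\in Q$ with $|z'-z|\le\eta$, we get
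$$u_{\eps,\lambda}(z)<y_{\mu'}(S,x)<V_\mu(z').$$
Proposition~\ref{main} therefore applies to $V_\mu$ for every $T$. Letting $T\to+\infty$, and then using the symmetry, we obtain
\begin{equation}\label{key}
u_{\eps,\lambda}\le V_\mu\quad\hbox{and}\quad U_\lambda\le u_{\eps,\mu}\quad\hbox{in }\{t\ge\sqrt\eps\},\quad\hbox{if }\mu\ge\lambda+C\eps^{1/4}.
\end{equation}
In particular, for $\lambda<\mu<\mu'$,
$$V_\lambda\le U_\lambda\le\liminf_{\eps\to0}u_{\eps,\mu}\le\limsup_{\eps\to0}u_{\eps,\mu}\le V_{\mu'}\le U_{\mu'}.$$
It follows that $\uu_\lambda=\sup_{\mu<\lambda}V_\mu$ and $\ou_\lambda=\inf_{\mu>\lambda}U_\mu$. This gives the semicontinuity of these functions and the inequalities $\uu_\lambda\le\ou_\lambda\le\uu_\mu$. Statement (i) follows from~\eqref{key} after doubling $C$.

The open intervals with endpoints $\sum_i\int_Q\me^{-|z|}(\uu_\lambda)_i\,dz$ and $\sum_i\int_Q\me^{-|z|}(\ou_\lambda)_i\,dz$ are pairwise disjoint. Only countably many of them are nonempty, so all other values of $\lambda$ are regular. By (i) and semicontinuity, every limit point of $u_{\eps,\lambda}(z')$ as $(\eps,z')\to(0,z)$ lies between $\sup_{\mu<\lambda}\uu_\mu(z)=\uu_\lambda(z)$ and $\inf_{\mu>\lambda}\ou_\mu(z)=\ou_\lambda(z)$. This proves (ii).

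Finally, let $\delta=C\eps^{1/4}$ and $t\ge\sqrt\eps$. If $\lambda\pm\delta\in I$, then $u_{\eps,\lambda}(z)$ and $\ou_\lambda(z)$ both lie between $\ou_{\lambda-\delta}(z)$ and $\ou_{\lambda+\delta}(z)$. As $\lambda\mapsto\ou_\lambda(z)$ is monotone and bounded, integration in $\lambda$ gives (iii).\hfill$\Box$

\subsection{Proof of Theorem~\ref{th3}}

The pair $(U_\lambda,V_\lambda)$ proves the first assertion. Let $V$ be any limit super-solution for the parameter $\lambda$ with initial datum $g$. Fix $\mu<\mu'<\lambda$ and $T>0$. Choose $\eta$ so small that Lemma~\ref{layer} applies to the parameters $(\mu,\mu')$, and Proposition~\ref{main} to the parameters $(\mu,\lambda)$.

For each $x_0$, the initial condition provides $S\ge\eta^{-2}$ such that $V>y_{\mu'}(S,x_0)-\eta$ near $(0,x_0)$. By Lemma~\ref{layer}, $u_{\eps,\mu}\le y_{\mu'}(S,x_0)-\eta$ for $\eps S\le t\le5\eta$ and $|x-x_0|\le2\eta$. Cover $\{0\}\times\{|x|\le T+1\}$ by finitely many of these neighborhoods. If $r$ is small, and then $\eps$ is small, we obtain~\eqref{sep} for $u^T_{\eps,\mu}$ when $2r\le t\le3r$ and $|x|\le T+1$. For $|x|\ge T+1$ it holds as well, because $u^T_{\eps,\mu}\le M-1/\eps<-M$.

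By Proposition~\ref{main}, $u^T_{\eps,\mu}\le V$ in $\{t\ge2r\}$. Letting successively $\eps\to0$, $r\to0$ and $T\to+\infty$, we get $\limsup_{\eps\to0}u_{\eps,\mu}\le V$ in $Q$. Hence $\uu_\lambda\le V$. The bound on sub-solutions follows by symmetry.

If $\lambda$ is regular, then $V_\lambda=U_\lambda=\lim_{\eps\to0}u_{\eps,\lambda}$ a.e. Any function equal a.e. both to a limit sub-solution and to a limit super-solution with initial datum $g$ lies a.e. between $\uu_\lambda$ and $\ou_\lambda$. This completes the proof.\hfill$\Box$

\section{Convergence of the speeds: proofs of Theorem~\ref{th4} and Corollary~\ref{cor}}\label{sec4}

We work in the variables of~\eqref{eqeps}. The change of scale does not affect the speeds.

\subsection{Proof of Theorem~\ref{th4}}

Extend $f^\theta$ by $\gamma_0\min(-u,1)$ for $u\le0$ and by $-\gamma_0\min(u-1,1)$ for $u\ge1$. Then (H2)-(H3) hold uniformly in $\theta\in J$, with $M=2$ and $\lambda_0=\gamma_0$. Moreover $\partial_uf^\theta\le-\gamma_0/2$ on $[-1,\delta_0]$ and on $[1-\delta_0,2]$. Comparison with $\Theta$ and $1-\Theta$, for $\omega=-x\cdot e$ and $\omega=x\cdot e$ respectively, shows that $-K\le c_L^-\le c_L^+\le K$. These speeds are nondecreasing in $\theta$. They do not change if the initial datum is replaced by $g(x)=\min(1,(-x\cdot e)_+)$, because $g$ lies between two lattice translates of $\mathbf{1}_{\{x\cdot e\le0\}}$.

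We use two observations. First, for a solution $u$ with values in $[0,1]$ and for $c'>c$,
\begin{equation}\label{F}
\limsup_{t\to+\infty}\ \sup_{x\cdot e\ge ct}u<\delta_0\quad\Longrightarrow\quad\lim_{t\to+\infty}\ \sup_{x\cdot e\ge c't}u=0.
\end{equation}
Indeed, any limit of translates of $u$ along points with $t_n\to+\infty$ and $x_n\cdot e\ge c't_n$ is an entire solution, with values in $[0,\delta_0]$, of an equation whose reaction is at most $-\gamma_0u/2$. It therefore vanishes. The analogous statement holds near the state $1$.

Second, there is $\beta>0$ such that, for $\theta<\theta'$ in $J$, the number $\kappa=\beta(\theta'-\theta)$ satisfies $\kappa\le\delta_0/2$ and
\begin{equation}\label{shift}
f^\theta(z,u+\kappa)+\frac{\gamma_0\kappa}{2}\le f^{\theta'}(z,u),\qquad f^{\theta'}(z,u-\kappa)\ge f^\theta(z,u)\qquad\hbox{for }u\in[0,1].
\end{equation}
If $u$ is within $\delta_0/2$ of $0$ or $1$, this follows from the bound on the slopes. Otherwise $f^{\theta'}(z,u)-f^\theta(z,u)\ge(\theta'-\theta)\delta_0/4$, and it suffices to take $\beta$ small.

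Let $u_{\eps,\lambda}$ refer to the reaction $f^\theta$ and the datum $g$. Let $v$ be the solution with reaction $f^{\theta'}$, scale $\eps'=1/L'$ and datum $g$. By~\eqref{shift}, $v+\kappa$ is a super-solution for the reaction $f^\theta+\lambda$, with $\lambda=\gamma_0\kappa/2$. If $\theta'-\theta\ge C(L^{-1/4}+L'^{-1/4})$, then~\eqref{cross} gives
$$u_{\eps,0}\le u_{\eps',\lambda}\le v+\kappa\quad\hbox{for }t\ge1.$$
By~\eqref{F} and its analogue near $1$, we infer that $c_L^\pm(\theta)\le c_{L'}^\pm(\theta')$. Set $c^\pm_\infty=\liminf_{L\to+\infty}c^\pm_L$. Sending one of the two periods to infinity gives~\eqref{speeds}, with a larger $C$.

Finally, let $U$ be a front with speed $c$ for the reaction $f^\theta$, and let $\theta''<\theta<\theta'$. By~\eqref{shift}, for the corresponding values of $\kappa$, $U+\kappa$ is a super-solution for $f^{\theta''}$ and $U-\kappa$ is a sub-solution for $f^{\theta'}$. At $t=0$ they lie respectively above and below lattice translates of $\mathbf{1}_{\{x\cdot e\le0\}}$. Using~\eqref{F} again, we get
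$$c_L^+(\theta'')\le c\le c_L^-(\theta')\le c_L^+(\theta').$$
Thus $c$ satisfies the bounds~\eqref{speeds} with the sign $+$, after increasing $C$ once more. All these speeds converge at the points where $c^+_\infty$ and $c^-_\infty$ are continuous.\hfill$\Box$

\subsection{Proof of Corollary~\ref{cor}}

Fix $\lambda<0$ close to $0$. Let $X'=c_\lambda(X)$ with $X(0)=0$, and define $U(t,x)=p^+_\lambda(x)$ for $x\le X(t)$ and $U(t,x)=p^-_\lambda(x)$ for $x>X(t)$. We check that $U$ is a limit sub-solution.

Condition (a) is clear. In (b), if $a\ge U(z)$, the constant $U(z)$ is a lower wave. Otherwise $z$ lies on the $C^1$ curve $x=X(t)$, and near $z$ the ball is contained in $\{x>X(t)\}$. Then $\nu$ is a positive multiple of $(-c_\lambda(x),1)$ and $a\ge p_\lambda^-(x)$. The frozen front, rescaled and translated far to the left, is a lower $\eta$-wave.

Let $g$ be a Lipschitz-continuous function between $p^-_\lambda$ and $p^+_\lambda$, equal to $p^+_\lambda$ for $x\le0$ and to $p^-_\lambda$ for $x\ge1$. The vector $U(0,x)\le g(x)$ is a zero of $f(x,\cdot)+\lambda$, so $y_\mu(\cdot,x)\ge U(0,x)$ for $\mu>\lambda$. Hence $U$ has initial datum $g$. By Theorems~\ref{th3} and~\ref{th1}, $U\le u_{\eps,0}$ in $\{t\ge1\}$ for small $\eps$.

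For large $L$ we have $P_L^\pm(L\,\cdot)>p^\pm_\lambda$. An integer translate of the rescaled solution $U_L$ then lies above $g$ at $t=0$, hence above $U$ for $t\ge1$. Since also $p^+_\lambda>P^-_L(L\,\cdot)$, we conclude that
$$c_L\ge\lim_{t\to+\infty}\frac{X(t)}t=\Big(\int_0^1\frac{dx}{c_\lambda(x)}\Big)^{-1}.$$
The same argument with a limit super-solution gives the reverse inequality for $\lambda>0$. It remains to let $L\to+\infty$ and then $\lambda\to0$.\hfill$\Box$

\section{Exceptional values: proof of Theorem~\ref{th2} and examples}\label{sec5}

\subsection{Proof of Theorem~\ref{th2}}

We indicate the initial datum in brackets. By the counting argument used for Theorem~\ref{th1}~(ii), it is enough to prove that
\begin{equation}\label{goal}
\ou_0[g+\kappa]\le\uu_0[g+\kappa']\quad\hbox{for }\kappa<\kappa'.
\end{equation}
In this proof, constants may depend on the additional assumptions on $f$. For $K'$ large, the function $\zeta=-f_u+K'uf$ satisfies
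$$f\zeta_u-f_u\zeta=f_u^2-ff_{uu}+K'f^2\ge c_1>0\quad\hbox{in }\R^{1+N}\times[-M,M].$$
Fix $T>0$. We will choose, in this order, large constants $B$ and $B'$ and small numbers $\rho_0$, $\delta$ and $\eps$. Set $\rho(t)=\rho_0\me^{-B't}$ and
$$w=u^T_{\eps,\delta}[g+\kappa],\qquad v=u_{\eps,-\delta}[g+\kappa'],\qquad\tilde v=v+B\rho(t)\,\zeta(z,v).$$
For $t\ge\eps$ and $B\rho_0$ small, the chain rule and~\eqref{reg} give
$$\P\tilde v=(1+B\rho\zeta_u)(f(z,v)-\delta)-B\rho\,\zeta_{uu}\,\eps^2\nabla v\cdot A\nabla v+O(\eps).$$
Since $\eps^2|\nabla v|^2\le C\eps|\nabla\tilde v|+O(\eps)$, it follows that
\begin{equation}\label{tv}
\P\tilde v-f(z,\tilde v)\ge c_1B\rho-CB^2\rho^2-CB\rho\,\eps|\nabla\tilde v|-2\delta-O(\eps),
\end{equation}
where $C$ is independent of $B$ and $B'$. We claim that
\begin{equation}\label{claim}
w(t,x+h)<\tilde v(t,x)\quad\hbox{for }\eps\le t\le T,\ x\in\R^N,\ |h|\le\rho(t).
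\end{equation}

As $\eps\to0$, the functions $u_{\eps,\delta}[g+\kappa](\eps,\cdot)$ and $v(\eps,\cdot)$ converge uniformly to the values at time $1$ of the corresponding solutions of the ordinary differential equation. These values are Lipschitz-continuous in $x$, and the second exceeds the first by at least $\me^{-\Lambda}(\kappa'-\kappa)-2\delta$. So~\eqref{claim} holds at $t=\eps$.

If~\eqref{claim} fails, then, since $w\to-\infty$ at infinity, there is a first time $t_0>\eps$ at which equality holds, for some $x_0$ and $h=\rho(t_0)k$ with $|k|\le1$. The function $\hat w(t,x)=w(t,x+\rho(t)k)$ touches $\tilde v$ from below at $(t_0,x_0)$. At this point $\P\hat w\ge\P\tilde v$ and $\nabla\hat w=\nabla\tilde v$. Moreover $k\cdot\nabla\hat w=|\nabla\hat w|$, because $h$ maximizes $w(t_0,x_0+\cdot)$ over $\{|h|\le\rho(t_0)\}$. Using~\eqref{reg} to estimate the effect of the translation, we get at $(t_0,x_0)$
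$$\P\tilde v-f(z,\tilde v)\le\delta+C\rho-B'\rho\,\eps|\nabla\tilde v|.$$
This contradicts~\eqref{tv} if $c_1B\ge C+2$, $B'\ge CB$, $CB^2\rho_0\le1$ and $3\delta+O(\eps)<\rho(T)$. The claim is proved.

Taking $h=0$ in~\eqref{claim} and letting $\eps\to0$, we find $\ou_0[g+\kappa]\le\uu_0[g+\kappa']+CB\rho_0$ in $\{Kt+|x|<T\}$. Letting $\rho_0\to0$ and then $T\to+\infty$ gives~\eqref{goal}.\hfill$\Box$

\subsection{Two examples}\label{sec52}

In both examples $m=1$ and the data do not depend on $x$, so that~\eqref{eqeps} reduces to $\eps u'=f(t,u)+\lambda$.

\medskip
\noindent{\it The limit may fail to exist.} Let $g=0$ and $f(t,u)=f_0(u)+h(t)$. Here $f_0$ is odd, with $f_0(u)=u$ on $[0,1/2]$ and $f_0(u)=\max(1-u,-1)$ for $u\ge1/2$. The function $h$ is Lipschitz-continuous, $|h|\le1/4$, and $h(t)=t\sin(\log t)$ for $0<t\le1/4$. As long as $|u_{\eps,0}|\le1/2$ and $\eps s\le1/4$,
$$u_{\eps,0}(\eps s)=\eps\,\me^s\int_0^s\me^{-\sigma}\sigma\sin(\log\eps+\log\sigma)\,d\sigma.$$
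As $s\to+\infty$, the integral converges, uniformly in $\eps$, to $\mathrm{Im}\big(\eps^{\mathrm i}\,\Gamma(2+\mathrm i)\big)$, where $\Gamma$ is Euler's function. This limit equals $|\Gamma(2+\mathrm i)|>0$ along one sequence $\eps\to0$, and $-|\Gamma(2+\mathrm i)|$ along another. Along the first sequence the solution reaches $1/2$ before the time $2\eps|\log\eps|$. It then stays above $1/2$, since $f(t,1/2)>0$. Along the second sequence it reaches $-1/2$ and stays below that value. Thus $u_{\eps,0}(t)$ has no limit for any $t>0$.

\medskip
\noindent{\it The exponent cannot exceed $1/2$.} Let $g=1$ and let $f$ satisfy (H2)-(H3), be nonincreasing in $u$ and in $t$, and equal $1-t$ for $(t,u)\in[0,2]\times[0,1]$. Then $u_{\eps,0}(1)\ge1$, and $u_{\eps,0}(t)\ge1-(t-1)^2/(2\eps)\ge1/2$ for $1\le t\le1+\sqrt\eps$. On the other hand, for small $\mu>0$ we have $\uu_\mu(t)\le0$ for $t>1+\mu$. The inequality $u_{\eps,0}\le\uu_\mu$ therefore requires $\mu\ge\sqrt\eps$.

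\end{document}
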